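# A short proof of the noncommutative maximal inequalities for convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the interpolation theorem of Bekjan, Chen and Osękowski for $\Phi$-moments of noncommutative maximal operators, and deduce their Doob, Dunford–Schwartz and Stein inequalities. Earlier proofs construct one majorant for each dyadic piece of the input, and must then estimate an infinite sum of noncommuting majorants. We show that one increasing chain of projections serves all the pieces at once. These projections are the spectral projections of the majorant, so its size is controlled by a union bound and geometric series. The hypothesis of order preservation is not needed.

## 1. Introduction

### 1.1. The theorem

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L_0$ be its algebra of $\tau$-measurable operators. We write $e^\perp=1-e$ for a projection $e$. For $a\in L_0^+$ we abbreviate $\tau(\chi_{(\lambda,\infty)}(a))$ to $\tau(a>\lambda)$.

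Fix $1\le p<\infty$. We consider maps $S_n:L_1^++L_\infty^+\to L_0^+$ with the following properties.

* **(S)** *Subadditivity:* $S_n(y+z)\le S_n(y)+S_n(z)$.
* **(W)** *Weak type $(p,p)$:* for every $y\in L_p^+$ and $\lambda>0$ there is a projection $e\in\mathcal M$ with $\tau(e^\perp)\le (C_p\|y\|_p/\lambda)^p$ and $eS_n(y)e\le\lambda$ for all $n$.
* **(B)** *Type $(\infty,\infty)$:* $S_n(y)\le C_\infty\|y\|_\infty$ for all $y\in\mathcal M^+$ and all $n$.

Put $K=\max(C_p,C_\infty)$.

Let $\Phi$ be an Orlicz function, that is, a convex increasing function from $[0,\infty)$ onto itself. Put $M(u)=\sup_{t>0}\Phi(ut)/\Phi(t)$. The indices $p_\Phi$ and $q_\Phi$ are the limits of $\log M(u)/\log u$ as $u\to0$ and as $u\to\infty$. If $p<p_\Phi\le q_\Phi<\infty$, then there are $s>p$ and $L,D<\infty$ such that

$$
\Phi(ut)\le Lu^s\,\Phi(t),\qquad \Phi(2t)\le D\,\Phi(t)\qquad(0<u\le1,\ t>0).\tag{1}
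$$

Indeed, for $p<s<p_\Phi$ we have $M(u)\le u^s$ near $0$, and $M\le1$ on $(0,1]$. Also, $q_\Phi<\infty$ forces $M(2)<\infty$. Under (1), $x\in L_\Phi$ means that $\tau\Phi(|x|)<\infty$.

Following [BCO], for a sequence $(z_n)$ define

$$
\tau\Phi\big({\sup_n}^+z_n\big)=\inf\ \tfrac12\big(\tau\Phi(|u|^2)+\tau\Phi(|v|^2)\big)\sup_n\|y_n\|_\infty .
$$

The infimum is over all factorizations $z_n=uy_nv$ with $|u|^2,|v|^2\in L_\Phi$ and $\|y_n\|_\infty\le1$.

**Theorem 1** ([BCO, Theorem 3.2]). *Assume (S), (W), (B) and $p<p_\Phi\le q_\Phi<\infty$. For every $x\in L_\Phi^+$ there is $a\in L_\Phi^+$ such that $S_n(x)\le a$ for all $n$ and*

$$
\tau\Phi\big({\sup_n}^+S_n(x)\big)\le\tau\Phi(a)\le C\,\tau\Phi(x).
$$

*The constant $C$ depends only on $K$, $p$ and the numbers $s,L,D$ in (1).*

The statement in [BCO] also assumes that the $S_n$ preserve order. It describes $C$ as depending on $\Phi$ only through $p_\Phi$ and $q_\Phi$. This has to be read as dependence through the growth bounds (1), because the literal reading is false even for commutative $\mathcal M$ (see §4.1).

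### 1.2. Previous proofs

For $\Phi(t)=t^q$, the noncommutative Doob inequality is due to Junge [J]. The interpolation theorem and the ergodic inequalities in that case are due to Junge and Xu [JX]. Theorem 1 was proved in [BCO]. Dirksen [D] extended it to restricted weak type and to two finite endpoints. There are also short duality proofs of particular $L_q$ maximal inequalities [SZ, GHR], which do not address Theorem 1.

The simplest general argument I know is that of Cadilhac and Ricard [CR]. It is written for norms, but its main estimate also yields $\Phi$-moments. The proofs in [BCO], [D] and [CR] follow a common plan.

1. Expand $x$, or a discretization of $x$, as a series $\sum_i2^if_i$ of multiples of projections, and compare $\sum_i2^i\mu(f_i)$ with the singular value function $\mu(x)$.
2. For each $i$, build a chain of weak type projections. Obtain from it a majorant $a_i$ of $(S_n(f_i))_n$ by a weighted Cauchy–Schwarz inequality.
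3. Estimate each $\mu(a_i)$.
4. Control the series $\sum_i2^ia_i$, whose terms need not commute, by Hardy–Littlewood submajorization.
5. Bound the resulting Hardy operator, Calderón operator or sum of dilations. In [BCO] this step uses a second interpolation theorem.

### 1.3. What is new

We build one chain of projections, directly from $x$. There is then no series of majorants, and the singular value estimates, the submajorization and step 5 all disappear. The construction gives the following inequality, and Theorem 1 follows from it by one summation.

**Theorem 2.** *Assume (S), (W), (B). Let $0<\varepsilon\le1$ and $r=(1+\varepsilon)p$. Let $x\in L_0^+$ satisfy*

$$
F(\lambda):=\lambda^{-r}\,\tau\big(x^r\chi_{(\lambda,\infty)}(x)\big)<\infty\qquad\text{for all }\lambda>0 .
$$

*Then there is $a\in L_0^+$ such that $S_n(x)\le a$ for all $n$ and, with $A=200K\varepsilon^{-2}$,*

$$
\tau(a>A\lambda)\le F(\lambda)\qquad\text{for all }\lambda>0.\tag{2}
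$$

Such an $x$ lies in the domain of $S_n$, since $x\chi_{(1,\infty)}(x)\in L_1$. Inequality (2) has the same form as the truncated weak type inequality in the classical proof of Marcinkiewicz's theorem.

Here is the idea. Suppose that $(P_k)$ is an increasing chain with $P_kS_n(x)P_k\le2^k$. Cauchy–Schwarz with summable weights $w_k$ majorizes $S_n(x)$ by a multiple of $\sum_k 2^kw_k^{-1}(P_k-P_{k-1})$, but the loss $w_k^{-1}$ is unbounded. We instead apply Cauchy–Schwarz to the part of $x$ of size $2^i$ with the translated weights $w_{i-k}$. We absorb the loss in advance, by lowering the level at which (W) is applied. This only raises the exponent from $p$ to $r$, and no weight remains in the majorant.

Two ingredients are borrowed. Making weak type projections monotone by taking infima goes back at least to Randrianantoanina [R], and is used in [BCO, D, CR, JOW]. Weighted Cauchy–Schwarz along a chain, for a single operator, appears in [BCO], [D] and [CR]. The new step is to use translated weights on a chain common to all the pieces.

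Section 2 is the entire proof of Theorems 1 and 2. Section 3 derives the martingale and ergodic inequalities. Section 4 contains complements that the proof does not use.

### 1.4. Background

Besides the spectral theorem, Section 2 uses only the following standard facts (see [FK, DPS]).

* For projections, $\tau\big((\bigwedge_je_j)^\perp\big)\le\sum_j\tau(e_j^\perp)$.
* With convergence in measure, $L_0$ is a topological algebra and $L_0^+$ is closed. Here $z_N\to0$ in measure if for each $\delta>0$ there are projections $e_N$ with $\|z_Ne_N\|_\infty\le\delta$ and $\tau(e_N^\perp)\to0$.
* If $0\le z\le a$ in $L_0$, then $z=a^{1/2}ya^{1/2}$ for some $y\in\mathcal M$ with $0\le y\le1$.

The last fact gives the first inequality of Theorem 1 for any majorant $a\in L_\Phi^+$.

## 2. The proof

Let $(P_k)_{k\in\mathbb Z}$ be increasing projections in $\mathcal M$ with $\tau(P_k^\perp)\to0$ as $k\to+\infty$. Put

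$$
d_k=P_k-P_{k-1},\qquad b=\sum_{k\in\mathbb Z}2^kd_k .
$$

The positive self-adjoint operator $b$ vanishes on $P_{-\infty}=\bigwedge_kP_k$. It satisfies $\chi_{(2^k,\infty)}(b)=P_k^\perp$, so $b\in L_0^+$.

**Lemma 3.** *Let $(w_j)_{j\in\mathbb Z}$ be positive numbers with finite sum $W$. Let $I\subset\mathbb Z$ be finite, and let $T_i\in\mathcal M^+$ for $i\in I$. If*

$$
\sum_{i\in I}\frac{P_kT_iP_k}{w_{i-k}}\le c\,2^k\qquad\text{for all }k\in\mathbb Z,\tag{3}
$$

*then $\sum_{i\in I}T_i\le cW\,b$.*

*Proof.* By (3), $\|T_i^{1/2}P_k\|^2\le cW2^k$, and so $T_i^{1/2}P_{-\infty}=0$. Let $\xi$ be in the domain of $b$. Since $\xi=P_{-\infty}\xi+\sum_kd_k\xi$, Cauchy–Schwarz gives

$$
\langle T_i\xi,\xi\rangle\le\Big(\sum_k\|T_i^{1/2}d_k\xi\|\Big)^2\le W\sum_k\frac{\langle T_id_k\xi,d_k\xi\rangle}{w_{i-k}} .
$$

Sum over $i$, and use (3) and $d_k\le P_k$. The result is at most $cW\sum_k2^k\|d_k\xi\|^2=cW\langle b\xi,\xi\rangle$. ∎

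**Proof of Theorem 2.** Dividing the $S_n$ by $K$, we may assume that $C_p=C_\infty=1$. Put

$$
x_i=x\chi_{(2^i,2^{i+1}]}(x),\qquad w_j=2^{-\varepsilon|j|/2},\qquad W=\sum_{j\in\mathbb Z}w_j\le\frac7\varepsilon .
$$

*The chain.* For all $i,k\in\mathbb Z$ we choose a projection $e_{ik}$ such that

$$
e_{ik}S_n(x_i)e_{ik}\le2^{k+1}w_{i-k}^2\qquad\text{for all }n.\tag{4}
$$

If $i<k$, take $e_{ik}=1$. This works by (B), because $2^{i+1}\le2^{k+1-\varepsilon(k-i)}$. If $i\ge k$, take the projection given by (W). It satisfies

$$
\tau(e_{ik}^\perp)\le2^{-p}\,2^{-kr}\,2^{i(r-p)}\tau(x_i^p)\le\tfrac12\,2^{-kr}\tau(x_i^r).
$$

Thus $\sum_i\tau(e_{ik}^\perp)\le\frac12F(2^k)$. The projections

$$
P_k=\bigwedge_{j\ge k}\ \bigwedge_{i\in\mathbb Z}e_{ij}
$$

increase with $k$. Since $F(2\lambda)\le F(\lambda)/2$, we have

$$
\tau(P_k^\perp)\le\tfrac12\sum_{j\ge k}F(2^j)\le F(2^k),\tag{5}
$$

and this tends to $0$ as $k\to+\infty$.

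Let $b$ be the operator attached to this chain, and put $a=2W^2b$. Given $\lambda>0$, choose $k$ with $\lambda\le2^k<2\lambda$. Then

$$
\tau(a>4W^2\lambda)=\tau(b>2\lambda)\le\tau(P_k^\perp)\le F(\lambda).
$$

This proves (2), since $4W^2\le200\varepsilon^{-2}$.

*Majorization.* Fix $n$. By (4) and $P_k\le e_{ik}$, the bounded operators $T_i=S_n(x_i)$ satisfy (3) with $c=2W$, for every finite $I$. Lemma 3 gives $\sum_{-N\le i<N}S_n(x_i)\le a$ for every $N$. With $h_N=x\chi_{(2^N,\infty)}(x)$, properties (S) and (B) now yield

$$
S_n(x)\le2^{-N}+a+S_n(h_N).
$$

We have $\|h_N\|_p^p\le2^{-N(r-p)}F(1)\to0$. So (W) shows that $S_n(h_N)^{1/2}\to0$ in measure, and hence $S_n(h_N)\to0$ in measure. Letting $N\to\infty$ gives $S_n(x)\le a$. ∎

**Proof of Theorem 1.** Fix $r$ with $p<r<\min(s,2p)$, and put $\varepsilon=r/p-1$ and $L'=L/(1-2^{r-s})$. By (1), for every $t>0$,

$$
\sum_{k:\,2^k<t}\Phi(2^k)\Big(\frac t{2^k}\Big)^r\le L\,\Phi(t)\sum_{k:\,2^k<t}\Big(\frac{2^k}t\Big)^{s-r}\le L'\,\Phi(t).
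$$

Apply this to $x$ by functional calculus and take the trace:

$$
\sum_k\Phi(2^k)F(2^k)\le L'\,\tau\Phi(x)<\infty .
$$

In particular $F$ is finite, so Theorem 2 provides a majorant $a$. Choose an integer $m\ge0$ with $2^m\ge A$. Then

$$
\tau\Phi(a)\le\sum_k\Phi(2^{k+1}A)\,\tau(a>2^kA)\le D^{m+1}\sum_k\Phi(2^k)F(2^k)\le D^{m+1}L'\,\tau\Phi(x).\qquad∎
$$

## 3. The martingale and ergodic inequalities

**Corollary 4** ([BCO, Theorems 4.1 and 4.2]). *Let $1<p_\Phi\le q_\Phi<\infty$ and $x\in L_\Phi$. The following hold with $C$ independent of $x$.*

*(i) Suppose that $\tau(1)=1$. Let $\mathcal E_n$ be the trace-preserving conditional expectations onto an increasing sequence of von Neumann subalgebras generating $\mathcal M$. Then*

$$
\tfrac12\,\tau\Phi(|x|)\le\tau\Phi\big({\sup_n}^+\mathcal E_nx\big)\le C\,\tau\Phi(|x|).
$$

*(ii) Let $T$ be a positive linear contraction on $\mathcal M$ with $\tau(Ty)\le\tau(y)$ for $y\in L_1\cap\mathcal M^+$, extended as usual to $L_1+L_\infty$. Put $M_n=\frac1{n+1}\sum_{k=0}^nT^k$. Then*

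$$
\tau\Phi\big({\sup_n}^+M_nx\big)\le C\,\tau\Phi(|x|).
$$

*(iii) If moreover $T$ is self-adjoint on $L_2$, the same inequality holds with $T^n$ in place of $M_n$.*

*Proof.* Each of the three families $(S_n)$ consists of positive linear maps that contract the operator norm, so (S) and (B) hold. For (W) we use the same inputs as [BCO].

* Cuculescu [C] proved (W) with $p=1$ for $(\mathcal E_n)$.
* Yeadon [Y] proved (W) with $p=1$ for $(M_n)$.
* In case (iii), fix $1<p<p_\Phi$. By [JX, Theorem 5.1], for each $y\in L_p^+$ there is $a_0\in L_p^+$ with $T^ny\le a_0$ for all $n$ and $\|a_0\|_p\le C_p\|y\|_p$. Then (W) holds with $e=\chi_{[0,\lambda]}(a_0)$.

Theorem 1 now gives the upper bounds for $x\ge0$. For the remaining assertions we use the elementary rules of [FK, §2]. These say that $\tau(|z^*|>\lambda)=\tau(|z|>\lambda)$, and that both $\tau(|z+z'|>\lambda+\lambda')$ and $\tau(|zz'|>\lambda\lambda')$ are at most $\tau(|z|>\lambda)+\tau(|z'|>\lambda')$.

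*General $x$.* Put $y=|\operatorname{Re}x|+|\operatorname{Im}x|$. Then $\tau(y>2\lambda)\le4\tau(|x|>\lambda)$, so $\tau\Phi(y)\le4D\,\tau\Phi(|x|)$. Let $a$ be the majorant that Theorem 1 gives for $y$. It also majorizes the images under $S_n$ of the positive and negative parts of $\operatorname{Re}x$ and $\operatorname{Im}x$. Factoring these four operators gives $S_n(x)=a^{1/2}y_na^{1/2}$ with $\|y_n\|_\infty\le2$. Hence

$$
\tau\Phi\big({\sup_n}^+S_n(x)\big)\le\tau\Phi(2a)\le C\,\tau\Phi(|x|).
$$

*The lower bound in (i).* Suppose that $z_n=uy_nv$ with $c=\sup_n\|y_n\|_\infty\in(0,1]$. Then

$$
\tau(|z_n|>c\lambda)\le\tau(|u|^2>\lambda)+\tau(|v|^2>\lambda).
$$

Integrate against $d\Phi(\lambda)$ and use $\Phi(t)\le c\,\Phi(t/c)$. Taking the infimum over factorizations gives

$$
\sup_n\tau\Phi(|z_n|)\le2\,\tau\Phi\big({\sup_n}^+z_n\big).\tag{6}
$$

Finally, $\mathcal E_nx\to x$ in $L_1$, hence in measure. Fatou's lemma [FK, §3] gives $\tau\Phi(|x|)\le\liminf_n\tau\Phi(|\mathcal E_nx|)$, and (6) finishes the proof. ∎

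## 4. Complements

### 4.1. How the constant depends on $\Phi$

If $p<\alpha\le t\Phi'(t)/\Phi(t)\le\beta$ for all $t>0$, then (1) holds with $s=\alpha$, $L=1$ and $D=2^\beta$. In that case $C$ depends only on $K,p,\alpha,\beta$.

The limiting indices $p_\Phi,q_\Phi$ cannot replace $\alpha,\beta$ here. For $N>1$ let

$$
\Phi_N(t)=t^2-(t-1)_+^2+(t-N)_+^2 .
$$

This Orlicz function is equivalent to $t^2$, so both its indices equal $2$. It equals $2t-1$ on $[1,N]$.

On $L_\infty(0,1)$, let every $S_n$ be the Hardy operator $Hy(t)=\frac1t\int_0^ty$. It is linear and positive, and satisfies (W) and (B) with $p=1$ and $K=1$. For $x=N\chi_{(0,1/N)}$ we have $Hx(t)=\min(N,1/t)$, so

$$
\int_0^1\Phi_N(x)<2,\qquad\int_0^1\Phi_N(Hx)\ge\int_0^1Hx=1+\log N .
$$

By (6), any admissible constant for $\Phi_N$ is at least $\frac14\log N$.

### 4.2. The optimal $L_q$ constant for linear maps

The proofs in [JX, D, CR] give an $L_q$ bound of order $(q-p)^{-2}$ as $q\downarrow p$. Theorem 1 makes no claim about this order, and for merely subadditive maps Theorem 2 gives only $(q-p)^{-2-1/p}$.

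For linear maps, which include all those in Section 3, our proof needs only one use of (W) for each $k$, and it gives the optimal order. For $p=1$ this is the known order $(q-1)^{-2}$. For $p>1$ it improves the exponent $2$, and I have not found this improvement in the literature.

**Proposition 5.** *If the $S_n$ are also linear, Theorem 2 holds with $A=32K/\varepsilon$. Consequently, for $p<q\le3p$ and $x\in L_q^+$, there is a majorant $a$ of $(S_n(x))$ with*

$$
\|a\|_q\le\frac{64Kp}{q-p}\Big(\frac{2q}{q-p}\Big)^{1/q}\|x\|_q .
$$

*For every $p\ge1$, the resulting order $(q-p)^{-1-1/p}$ as $q\downarrow p$ is optimal.*

*Proof.* Assume $K=1$. Take $w_j=2^{-\varepsilon|j|}$, so that $W\le4/\varepsilon$, and put $z_k=2^{-\varepsilon k}x^{1+\varepsilon}\chi_{(2^k,\infty)}(x)$. By functional calculus, for finite $I$,

$$
\sum_{i\in I}\frac{x_i}{w_{i-k}}\le2^{k+1}+z_k,\qquad\|z_k\|_p^p=2^{kp}F(2^k).
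$$

Apply (W) to $z_k$ at level $2^{k+1}$. This gives a projection $e_k$ with $\tau(e_k^\perp)\le\frac12F(2^k)$. The chain $P_k=\bigwedge_{j\ge k}e_j$ satisfies (5). By linearity, positivity and (B), the operators $T_i=S_n(x_i)$ satisfy (3) with $c=4$. The rest of the proof of Theorem 2 applies with $a=4Wb$, and $8W\le32/\varepsilon$.

Integrating (2) against $q\lambda^{q-1}d\lambda$ gives $\|a\|_q^q\le A^q\frac q{q-r}\|x\|_q^q$. The stated bound is the case $r=(p+q)/2$.

For optimality we use a block example in the spirit of [CR, §3.4]. Let $0<q-p\le1$ and $N=\lceil1/(q-p)\rceil$. Let $\mathcal M=B(H_1\oplus\dots\oplus H_N)$ with the usual trace, where $\dim H_k=\lceil2^{kp}\rceil$. Let $V$ be the set of vectors whose component in $H_k$ has squared norm $2^{-k}$ for every $k$. Fix a dense sequence $(v_n)$ in $V$ and a unit vector $\eta$, and put

$$
S_n(y)=\langle y\eta,\eta\rangle\,v_nv_n^* .
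$$

Then (B) holds with $C_\infty=1$. To check (W), let $\|y\|_p=1$. If $\lambda\ge1$, take $e=1$. If $2^{-m}\le\lambda<2^{1-m}$ with $m\ge1$, let $e$ be the projection onto $\bigoplus_{k>m}H_k$. Then $eS_n(y)e\le2^{-m}$ and $\tau(e^\perp)\le4\cdot2^{mp}\le(8/\lambda)^p$. So we may take $K=8$.

Let $x=\eta\eta^*$, so that $\|x\|_q=1$, and let $a$ majorize $(S_n(x))$. Then $a\ge vv^*$ for all $v\in V$. Averaging over conjugation by block diagonal unitaries preserves this property and does not increase $\|a\|_q$. We may therefore assume that $a=\sum_k2^{-k}\beta_k1_{H_k}$ with $\beta_k>0$.

Testing $a\ge vv^*$ on the vector $a^{-1}v$ gives $\sum_k1/\beta_k\le1$. By the power mean inequality, $\sum_k\beta_k^q\ge N^{1+q}$. Therefore

$$
\|a\|_q^q\ge\sum_{k=1}^N2^{-k(q-p)}\beta_k^q\ge\tfrac14N^{1+q}.
$$

So $\|a\|_q\ge\frac14(q-p)^{-1-1/q}$, which is asymptotic to $\frac14(q-p)^{-1-1/p}$ as $q\downarrow p$. ∎
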